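\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ttm}{Theorem}
\newtheorem*{ccor}{Corollary}
\newtheorem{quest}{Question}
\def\tw{\operatorname{tw}}

\begin{document}

\title{Transversal torus knots in plumbed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to isotopy the transversal and Legendrian positive torus knots, and all algebraic links, in negatively twisted contact structures on plumbed three manifolds. This includes the link of any curve in any normal surface singularity.
\end{abstract}

\maketitle

\section{Introduction}

A knot type is transversally simple if its transversal representatives are determined by their self-linking number. Eliashberg \cite{El2} proved this for the unknot and Etnyre \cite{Et} for positive torus knots. Etnyre showed that there is one representative of maximal self-linking number and that all the others are stabilizations of it. His knots lie in a ball, so the result is essentially a theorem about $S^3$.

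Much has since been done in $S^3$. Etnyre and Honda \cite{EH1} classified Legendrian torus knots of both signs, and Dalton, Etnyre and Traynor \cite{DET} classified torus links. Sufficiently positive cables of simple knots are simple \cite{EH2,CEM}, which settles the knots of plane curve singularities. Other cables need not be simple \cite{EH2}.

Less is known about knots that do not lie in a ball. Ghiggini \cite{Gh1} classified linear curves in $T^3$, and Chen, Ding and Li \cite{CDL} classified torus knots in $S^1\times S^2$. Onaran \cite{On} treated positive torus knots in universally tight lens spaces, up to contactomorphism. Min \cite{Mi} classified rational unknots in all tight lens spaces up to isotopy, and announced the same for positive torus knots in work with Baker, Etnyre and Onaran. For Legendrian Seifert fibrations see Fern\'andez and Min \cite{FM}. One obstacle to going further is that, outside $S^3$, a contactomorphism between two knots need not come from an isotopy, and few contact mapping class groups are known.

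We extend Etnyre's theorem to the boundary $Y$ of an arbitrary plumbing of disk bundles over orientable surfaces. The graph may have cycles, the surfaces may have any genus, and the intersection form need not be definite. A \emph{positive torus knot} in $Y$ is a fiber, or a curve on a plumbing torus that is a positive combination of the two fibers there. A contact structure is \emph{negatively twisted} if all Legendrian representatives of these knots have negative twisting number. An \emph{algebraic link} is a union of fibers in an iterated blow-up of the plumbing. Precise definitions are in Section~\ref{basic}. We prove:

\begin{ttm}
In a negatively twisted tight contact structure on a plumbed manifold, each algebraic link type contains one transversal link of which all the others are stabilizations, and one Legendrian link of which all the others are stabilizations. In particular, these links are determined up to isotopy by their link type and the classical invariants of their components.
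\end{ttm}

\begin{ccor}
The conclusion holds for:
\begin{enumerate}
\item the link of any reduced curve germ in any normal complex surface singularity, in the canonical contact structure or in any structure weakly filled by a good resolution;
\item any link of regular and singular fibers in a closed Seifert fibered space with orientable base, in any tight structure in which all Legendrian regular fibers have negative twisting number;
\item any algebraic link in any tight lens space.
\end{enumerate}
\end{ccor}

Etnyre's theorem is the case of the curve $x^p=y^q$ in $\mathbb C^2$. The hypothesis on twisting cannot be dropped.

The proof shows that any two destabilizations of a Legendrian link are connected through links with greater total twisting, so no information about contactomorphisms is needed. We compare destabilizations by moving convex annuli in the link complement, using the isotopy discretization of Colin and Honda \cite{Co,H3}, as was done for other knots in \cite{CEM,Mi}. The count of dividing curves that we use is familiar from the classification of tight structures on circle bundles and Seifert spaces \cite{Gi3,H2,Gh2,CM}. There is one local configuration in which two destabilizations cannot be compared. A parity argument shows that it never occurs alone.

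Section~\ref{basic} contains background. In Section~\ref{sec:main} we prove the theorem assuming two lemmas on solid tori and thickened tori, which are established in Section~\ref{tori}. Section~\ref{appl} proves the corollary and computes the maximal twisting numbers. We close with some questions.

\section{Contact structures on plumbed manifolds}\label{basic}

Contact structures are positive, cooriented and tight. Links are ordered and oriented. A \emph{stabilization} of a link is the result of finitely many, possibly zero, single stabilizations of its components. A single Legendrian stabilization lowers the twisting number $\tw$ by one. Every transversal link is the push-off of a Legendrian link. A negative stabilization of the Legendrian link leaves the push-off unchanged, and a positive one stabilizes it \cite{EH1}.

We use the following facts about convex surfaces \cite{Gi1,Gi2,H1}. The dividing set is denoted $\Gamma$, and corners are rounded without comment.

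\begin{enumerate}
\item[(C1)] A surface can be made convex while fixing a Legendrian curve $L$ on it, or in its boundary, with $\tw(L)\le 0$. Then $\tw(L)=-\frac12\#(L\cap\Gamma)$. A convex torus can be ruled by Legendrian curves of any slope other than the dividing slope, and it carries Legendrian curves of the dividing slope with $\tw=0$.

\item[(C2)] Let a convex surface meet a convex torus $T$ along a ruling curve with $\tw\le-2$. An outermost dividing arc parallel to this curve gives a bypass for $T$. If $T$ has more than two dividing curves, attaching the bypass removes two of them. Otherwise it moves the slope, in the direction of (C4), to its furthest Farey neighbor that is not beyond the ruling slope.

\item[(C3)] On a solid torus, measure slopes in meridians per longitude. If the boundary is convex of slope $s$, then the slopes of boundary parallel convex tori are exactly the rational numbers $\le s$, and each occurs with two dividing curves. So the maximal twisting number of a core is $\lfloor s\rfloor$. If $s$ is an integer and there are two dividing curves, the tight structure is unique.

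\item[(C4)] Across a thickened torus the dividing slope turns in a direction fixed by the orientation, the same as in (C3). Suppose some slope does not occur. Then all boundary parallel convex tori have slope in the arc between the two boundary slopes. If the boundary slopes differ, every rational slope in the closed arc occurs with two dividing curves.

\item[(C5)] (Isotopy discretization \cite{Co,H3}.) Take two systems of convex disks or annuli that are smoothly isotopic, with boundaries moving through ruling curves. The isotopy can be replaced by a finite chain of such systems in which each step replaces one surface by a disjoint parallel one.
\end{enumerate}

We also note that a bypass attached to a torus along an arbitrary arc either preserves the slope or changes it to a Farey neighbor. Indeed, some curve parallel to the old dividing curves meets the arc at most once, so it meets the new dividing set at most twice.

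\begin{lem}[See \cite{EH1}]\label{parallel}
Let Legendrian knots $L_0$ and $L_1$ cobound an annulus $A$, and suppose all Legendrian knots isotopic to its core twist negatively with respect to $A$. Make $A$ convex and let $2\tau$ be the number of dividing arcs running from $L_0$ to $L_1$. Then $\tau\geq1$, there is a Legendrian core of $A$ with $\tw=-\tau$, and both $L_i$ are stabilizations of this core in a neighborhood of $A$.
\end{lem}

\begin{proof}
If $\tau=0$ we could realize a core with $\tw=0$. Realize a core meeting $\Gamma$ in $2\tau$ points. The boundary parallel arcs between it and $L_i$ give successive destabilizations of $L_i$. Once they are removed, the annulus that remains can be foliated by Legendrian cores.
\end{proof}

We call $A$ \emph{horizontal} if all of its dividing curves run from $L_0$ to $L_1$.

Let $R$ be an oriented surface with boundary, and let $\sigma$ be the fiber of $R\times S^1$. On a convex boundary torus let $s$ be the oriented boundary of $R\times\{\mathrm{point}\}$. If the dividing curves are not fibers, their coherently oriented sum is $\pm2(\beta\sigma-\alpha s)$ with $\alpha>0$. We call $(\alpha,\beta)$ the \emph{index} of the torus. Its $\sigma$--rulings have $\tw=-\alpha$. A solid torus of index $(\alpha,\beta)$ has slope $-\alpha/\beta$, so in (C4) the ratio $\beta/\alpha$ increases in the outward direction.

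\begin{lem}\label{cut}
Cut $R\times S^1$ along a horizontal convex annulus that lies over an arc and joins rulings with $\tw=-t$. The new boundary tori have $\alpha=t$, and the sum of the numbers $\beta$ increases by one.
\end{lem}

\begin{proof}
The ratio $\beta/t$ is the displacement in the fiber direction of a dividing curve as it goes once around the base. The contributions of the two copies of the annulus cancel. By edge rounding \cite{H1}, each of the four corners contributes $1/4t$, all with the same sign. The sign is fixed by cutting a standard neighborhood of a Legendrian knot, which has $\beta=1$, into two standard neighborhoods.
\end{proof}

Now fix a finite connected graph without loops. For each vertex $v$ take a disk bundle of Euler number $e_v$ over a closed oriented surface $E_v$ of genus $g_v$. Plumb these along the edges, with positive intersections, to obtain $X$. Then $Y=\partial X$ is a union of circle bundles $Y_v$, glued along one torus $T_e$ for each edge. Let $\sigma_v$ be the fiber of $Y_v$, oriented as the boundary of a fiber disk. If $e$ joins $u$ and $v$, then $\sigma_u,\sigma_v$ is a basis for $H_1(T_e)$.

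A \emph{positive torus knot} is a fiber $\sigma_v$, framed by the fibration, or a simple curve $p\sigma_u+q\sigma_v$ on some $T_e$ with $p,q>0$, framed by $T_e$. We say $\xi$ is \emph{negatively twisted} if, whenever a positive torus knot is isotoped to a Legendrian knot, $\tw<0$ with respect to the transported framing. The framing is then independent of the isotopy, since otherwise $\tw$ would be unbounded above.

Blowing up a point of $\bigcup E_v$ gives another plumbing with the same boundary. An \emph{algebraic link} is a link made of fibers over distinct vertices of an iterated blow-up of $X$, with any orientations. Blowing up a double point creates a vertex with fiber $\sigma_u+\sigma_v$. So, by the Euclidean algorithm, every positive torus knot is algebraic.

\begin{lem}\label{blowup}
If $\xi$ is negatively twisted for $X$, it is so for any blow-up of $X$.
\end{lem}

\begin{proof}
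Blowing up a double point creates no new positive torus knots. Blowing up any other point of $E_v$ adds the curves of slope in $[0,1]$ on the boundary of a neighborhood of $\sigma_v$. If one of these had $\tw\ge0$, we could stabilize it to $\tw=0$ and find a convex torus of that slope. By (C3) it would enclose a Legendrian $\sigma_v$ with $\tw=0$.
\end{proof}

Assume from now on that $\xi$ is negatively twisted. Let $e$ join $v$ to $u$, and let $T$ be a convex torus isotopic to $T_e$. By (C1) its dividing curves sum to $\pm2(x\sigma_u-y\sigma_v)$ with $x,y>0$. We call $[x,y]$ the \emph{class} of $T$. Its $\sigma_v$--rulings have $\tw=-x$ and its $\sigma_u$--rulings have $\tw=-y$.

Choose the section of $Y_v$ whose boundary on each $T_e$ is $-\sigma_u$. Then $T$ has index $(x,-y)$ as the boundary of its $v$--side. Hence
\begin{equation}\label{mono}
\text{$y/x$ does not increase as one moves from the $v$--side to the $u$--side.}
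\end{equation}

\section{Positive torus knots and algebraic links}\label{sec:main}

Here is the precise form of our result.

\begin{thm}\label{main}
Let $\xi$ be a negatively twisted tight contact structure on $Y$. Each algebraic link type contains a Legendrian link $L_0$ such that every Legendrian link of that type is Legendrian isotopic to a stabilization of $L_0$. Every transversal link of that type is transversally isotopic to a stabilization of the push-off of $L_0$.
\end{thm}

\begin{rem}
{\em The classical invariants determine how many stabilizations of each kind were applied to each component, so they are complete invariants. If $Y$ is a rational homology sphere, one uses the rational invariants of \cite{BE}. In general one compares two knots by trivializing $\xi$ over the trace of a smooth isotopy between them. The result does not depend on the isotopy, because the framing does not and the Euler class of $\xi$ vanishes on singular tori \cite{El1,Ga}.}
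\end{rem}

The transversal statement follows from the Legendrian one. By Lemma~\ref{blowup} we may assume that the link consists of fibers over distinct vertices of $X$. A Legendrian representative can be completed by adding fibers over the remaining vertices. So it suffices to treat Legendrian links
$$\Lambda=\bigcup_v F_v$$
with one component for each vertex. Write $\tw(F_v)=-t_v$, so that $t_v\ge1$, and call $h(\Lambda)=\sum t_v$ the \emph{height} of $\Lambda$.

\begin{prop}\label{aux}
If $\Lambda$ is a single stabilization of $\Lambda'$ and also of $\Lambda''$, then $\Lambda'$ and $\Lambda''$ are connected by stabilizations and destabilizations through links of height less than $h(\Lambda)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Form the graph whose vertices are the Legendrian isotopy classes in the link type and whose edges are single stabilizations. This graph is connected. Indeed, cut a smooth isotopy into steps during which the components move as cores of fixed disjoint solid tori, and make the intermediate links Legendrian. Two cores of such a solid torus each cobound an annulus with a Legendrian framing curve near its boundary, so Lemma~\ref{parallel} connects them.

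Heights are positive, so every class is a stabilization of one that does not destabilize. Suppose there are two such classes. Join them by a path whose maximal height is least, and which attains that height as seldom as possible. A highest vertex is not an endpoint, and both its neighbors on the path are lower. Proposition~\ref{aux} lets us remove it, a contradiction.
\end{proof}

The rest of the section proves Proposition~\ref{aux}. Fix $\Lambda$, and isotop the decomposition of $Y$ so that each $F_v$ is a fiber of $Y_v$. Let $N$ be a small standard neighborhood of $\Lambda$ with boundary ruled by fibers.

A \emph{good fiber of type $v$} is a Legendrian knot $G$ in $Y\setminus N$ that is smoothly isotopic there to a fiber of $Y_v$ and has $\tw(G)>-t_v$. There are none if $t_v=1$. Replacing $F_v$ by $G$ gives a link $\Lambda_G$ of the same type and lower height. Call good fibers $G$ and $G'$ \emph{equivalent} if $\Lambda_G$ and $\Lambda_{G'}$ are connected through links of height less than $h(\Lambda)$.

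Suppose $F_v$ is a single stabilization of $F'_v$. Then $F_v$ is a core of a standard neighborhood of $F'_v$. A $\sigma_v$--ruling on the boundary of that neighborhood is a good fiber, and it is Legendrian isotopic to $F_v'$ in the complement of the other components. Thus, for $N$ small enough, $\Lambda'$ and $\Lambda''$ both have the form $\Lambda_G$. \emph{We must show that all good fibers are equivalent.}

Two disjoint good fibers are in \emph{standard position} if an isotopy of $Y\setminus N$ takes them simultaneously to fibers of their respective pieces.

\begin{lem}\label{standard}
Good fibers $G,G'$ in standard position are equivalent.
\end{lem}

\begin{proof}
If they have the same type they cobound an annulus, and we apply Lemma~\ref{parallel}. If their types are $v\ne w$, replace both $F_v$ and $F_w$ to get a link $\Lambda_{G,G'}$. The annulus between $F_w$ and $G'$ shows that $\Lambda_G$ and $\Lambda_{G,G'}$ have a common destabilization. The same holds for $\Lambda_{G'}$ and $\Lambda_{G,G'}$.
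\end{proof}

We now cut up $Y\setminus N$. In the base of $Y_v\setminus N$ choose $2g_v+\deg v$ disjoint arcs, with ends on the boundary circle around $F_v$, that cut the base into a disk and a collar of each other boundary circle. Consider the annuli lying over all these arcs, for all $v$. A \emph{frame} is a system of convex annuli isotopic to this one, with boundaries on rulings of $\partial N$.

The \emph{regions} of a frame are the pieces into which it cuts $Y\setminus N$. There is a solid torus $W_v$ for each vertex and a thickened torus $Z_e$ for each edge. When we speak of a good fiber \emph{in} a region, we require that it be isotopic within the region to a fiber of its type. Ruling curves on the boundary of a region may be pushed inside. By isotopy extension, every good fiber is in a region of some frame.

By Lemma~\ref{parallel}, an annulus of a frame that is not horizontal has a good fiber as a core. Suppose instead that all the annuli are horizontal. Then $W_v$ has index $(t_v,B_v)$, and $B_v\ge1$ by (C3). If $e$ joins $v$ to $u$, the boundary of $Z_e$ has class $[t_v,b]$ on the $v$--side and class $[a,t_u]$ on the $u$--side, for some $a,b\geq1$. Define the \emph{weights}
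$$w(W_v)=(t_v-1)(B_v-1),\qquad w(Z_e)=(t_v-1)(b-t_u)+(t_u-1)(a-t_v).$$
The next two lemmas are proved in Section~\ref{tori}.

\begin{lem}\label{Wlem}
Let $W\subset Y\setminus N$ be a solid torus of index $(t_v,B)$ whose core is isotopic to a fiber of $Y_v$. It contains a good fiber if and only if its weight $(t_v-1)(B-1)$ is positive. If the weight is not $1$, all the good fibers in $W$ are equivalent.
\end{lem}

\begin{lem}\label{Zlem}
If $Z_e$ contains no good fiber, then $b\ge t_u$, $a\ge t_v$ and $w(Z_e)=0$. If $w(Z_e)\ne1$, all the good fibers in $Z_e$ are equivalent.
\end{lem}

The exceptional weight is dealt with by the following count.

\begin{lem}\label{parity}
The sum of the weights of the regions of a horizontal frame is even.
\end{lem}

\begin{proof}
Write $[t_v,b_{v,e}]$ for the class of the $v$--side boundary of $Z_e$. As a boundary of $Z_e$ it has index $(t_v,b_{v,e})$.

Let $m$ be the meridian of $F_v$. Our section of $Y_v\setminus N$ has boundary $-m-e_v\sigma_v$ on $\partial N$. The dividing curves there are $\sigma_v-t_vm$, so this torus has index $(t_v,-1-e_vt_v)$ as a boundary of $Y_v\setminus N$. Applying Lemma~\ref{cut} to each annulus gives
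$$B_v+\sum_{e\ni v} b_{v,e}=-1-e_vt_v+2g_v+\deg v.$$
Set
\begin{equation}\label{defect}
d_v=(B_v-1)+\sum_{e=vu}(b_{v,e}-t_u)=-e_vt_v-\sum_{e=vu}(t_u-1)+2g_v-2.
\end{equation}
With $s_v=t_v-1$, the sum of the weights is
$$\sum_v s_vd_v=-\sum_v e_vs_v(s_v+1)-2\sum_{e=uv}s_us_v+\sum_v s_v(2g_v-2),$$
which is even.
\end{proof}

\begin{lem}\label{oneframe}
All the good fibers in the regions of one frame are equivalent.
\end{lem}

\begin{proof}
If an annulus is not horizontal, its good core is in standard position with each of them. So assume the frame is horizontal. Good fibers in different regions are in standard position, so we are done if two regions contain good fibers. If only one does, all the others have weight zero. By Lemma~\ref{parity} the remaining weight is even, and Lemma~\ref{Wlem} or \ref{Zlem} applies.
\end{proof}

\begin{lem}\label{adjacent}
Let the frame $\Phi'$ be obtained from $\Phi$ by replacing an annulus $A$ with a disjoint parallel annulus $A'$. If some region of $\Phi$ contains a good fiber, then some good fiber lies in a region of both frames.
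\end{lem}

\begin{proof}
Say $A$ belongs to the vertex $v$. The annulus $A'$ splits a region $R$ of $\Phi$ into a solid torus $S$, lying between $A$ and $A'$, and a remainder $R'$. Suppose that none of the pieces cut out by $\Phi\cup A'$ contains a good fiber. We must show that $R$ contains none.

All the annuli are horizontal, since a good core could be pushed off to either side. If $t_v\ge2$, then $S$ has index $(t_v,1)$ by Lemma~\ref{Wlem}. By the uniqueness in (C3), $S$ is an invariant neighborhood of $A'$. So a good fiber in $R$ could be pushed into $R'$ by a Legendrian isotopy, and there is none.

If $t_v=1$, there are no good fibers of type $v$. We need only consider $R=Z_e$, with $e=vu$ and $t_u\ge2$. Lemma~\ref{Zlem}, applied to $R'$, shows that the $u$--side boundary has class $[1,t_u]$. This torus is also the $u$--side boundary of $R$. By \eqref{mono}, every boundary parallel convex torus in $R$ has $y\ge t_u$. A good fiber of type $u$ in $R$ would lie on such a torus with $y<t_u$, so there is none.
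\end{proof}

\begin{proof}[Proof of Proposition~\ref{aux}]
Given two good fibers, put each in a region of a frame, and join the frames by a chain as in (C5). By Lemma~\ref{adjacent} and induction along the chain, consecutive frames share a good fiber. By Lemma~\ref{oneframe} the two given fibers are equivalent.
\end{proof}

\section{Dividing curves on tori}\label{tori}

We first study the cores of a solid torus with any number of dividing curves. The case of two dividing curves is related to Min's work \cite{Mi}.

\begin{lem}\label{cores}
Let $W$ be a tight solid torus of index $(a,b)$ with $a,b\ge1$, and let $n=\lceil a/b\rceil$. Call a Legendrian core maximal if it has $\tw=-n$.
\begin{enumerate}
\item Every Legendrian core is a stabilization of a maximal core.
\item If $b=1$ or $b\nmid a$, all maximal cores are Legendrian isotopic in $W$.
\item In every case, any two maximal cores are connected by stabilizations and destabilizations through cores with $\tw\ge-n-1$.
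\end{enumerate}
\end{lem}

\begin{proof}
By (C3), no core has $\tw>-n$. We use induction on $b$. If $b=1$, a longitudinal ruling has $\tw=-n$, and Lemma~\ref{parallel} shows that every core is a stabilization of it.

Let $b\ge2$. Every convex meridian disk bounded by a ruling gives a bypass $\delta$. Attaching it leaves a solid torus $W(\delta)$ whose index $(a',b')$ does not depend on $\delta$. By (C2) we have $b'<b$. No integer lies strictly between Farey neighbors, so $\lceil a'/b'\rceil=n$. Moreover, if $b\nmid a$ then $b'=1$ or $b'\nmid a'$.

Every core $F$ lies in some $W(\delta)$. To see this, take a convex meridional annulus from $\partial W$ to a standard neighborhood of $F$. It has $2b$ endpoints of dividing arcs on one side and $2$ on the other, so it gives a bypass for $\partial W$. It also extends to a convex meridian disk. By induction we obtain (1), and we obtain (2) and (3) for two cores lying in the same $W(\delta)$.

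By (C5) it remains to compare bypasses $\delta,\delta'$ on disjoint disks. Attaching both leaves a solid torus $W(\delta,\delta')$ inside $W(\delta)\cap W(\delta')$. Its slope is equal or Farey adjacent to $-a'/b'$.

If $b\mid a$, this slope is at least $-n-1$. So $W(\delta,\delta')$ contains a core with $\tw\ge-n-1$. This core is a stabilization of a maximal core in $W(\delta)$ and of one in $W(\delta')$, which proves (3).

If $b\nmid a$ and $b'\ge2$, then $-a'/b'$ is not an integer, so its neighbors are at least $-n$. Thus $W(\delta,\delta')$ contains a maximal core, which proves (2).

The last case is $b\nmid a$ and $b'=1$, that is, $a=nb-1$. Here the complement of a standard neighborhood of a maximal core is a basic slice. Its relative Euler class \cite{H1} shows that every convex meridian disk has $\chi(R_+)-\chi(R_-)=\pm(b-1)$, with a fixed sign, where $R_\pm$ are its positive and negative regions. So on every such disk all $b$ dividing arcs are outermost, and they cut off half disks of one fixed sign.

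If $\delta$ and $\delta'$ lie on disjoint disks and have parallel attaching arcs, then $\delta'$ is trivial once $\delta$ has been attached. In that case $W(\delta,\delta')$ has index $(n,1)$ and contains a maximal core. Given arbitrary $\delta$ and $\delta'$, take a chain from the disk of $\delta$ to the disk of $\delta'$, and carry the attaching arc of $\delta$ along the dividing curves of $\partial W$. On each disk there is a bypass in the resulting position. There are only two dividing curves, so going around $W$ permutes the $b$ positions transitively. Hence, after extending the chain a suitable number of times around $W$, we arrive at $\delta'$. This proves (2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Wlem}]
Write $t=t_v$. We have $\lceil t/B\rceil<t$ exactly when the weight is positive. Suppose the weight is at least $2$. If $B\mid t$, this says that $t/B+1<t$. So in all cases Lemma~\ref{cores} connects any two good fibers in $W$ through good fibers.
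\end{proof}

We turn to $Z=Z_e$, where $e=vu$. Let $T_v$ be its $v$--side boundary, of class $[t_v,b]$. All tori below are convex and parallel to $T_v$. By (C1), a good fiber of type $v$ in $Z$ lies on a torus with $x<t_v$, and conversely the $\sigma_v$--rulings of such a torus are good. The same holds for type $u$, with $y<t_u$. Good fibers on disjoint tori are in standard position if they have the same type, or if the one of type $v$ is nearer to $T_v$.

\begin{lem}\label{exist}
Suppose $t_v\ge2$, and let $T\subset Z$ have class $[x,y]$ with $y<b$. Then the layer between $T_v$ and $T$ contains a good fiber of type $v$.
\end{lem}

\begin{proof}
Write $t=t_v$. If $x<t$, use $T$ itself. Otherwise $y/x\le(b-1)/t$, so by (C4) every ratio in $[(b-1)/t,\,b/t]$ occurs on a torus with two dividing curves. One of these ratios has denominator less than $t$. It is $b/t$ if that fraction is not reduced. Otherwise it is the lower Farey neighbor with denominator $t'<t$, which lies at distance $1/tt'$ from $b/t$.
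\end{proof}

\begin{lem}\label{vfibers}
Suppose $t=t_v\ge2$. Let $Z'\subset Z$ be the layer between $T_v$ and a torus $T$ of class $[a,t_u]$, where $a\ge t$ and $b\ge t_u$. Assume that $a=t$ or $b>t_u$, and that
$$w=(t-1)(b-t_u)+(t_u-1)(a-t)\ne1.$$
Then all good fibers of type $v$ in $Z'$ are equivalent.
\end{lem}

\begin{proof}
Consider the convex annuli $A$ joining a $\sigma_v$--ruling of $T_v$ to one of $T$. Each good fiber of type $v$ is a core of the solid torus $Z'\setminus A$ for some such $A$. Any two of these annuli are joined by a chain as in (C5). We use induction on $a$.

Suppose $a=t$. If $A$ is not horizontal, its good core is in standard position with every good fiber of type $v$ in $Z'\setminus A$. If $A$ is horizontal, then $Z'\setminus A$ has index $(t,b-t_u+1)$ by Lemma~\ref{cut}, so it has weight $w$. In both cases the good fibers in $Z'\setminus A$ are equivalent.

Now let $A$ and $A'$ be disjoint. They cut $Z'$ into two solid tori. If neither contains a good fiber, then both annuli are horizontal and both solid tori have index $(t,1)$. By Lemma~\ref{cut}, $Z'\setminus A$ then has index $(t,1)$ and contains no good fiber. So if $Z'\setminus A$ contains a good fiber, it shares one with $Z'\setminus A'$. Following a chain finishes the case $a=t$.

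Suppose $a>t$, so that $a\ge3$ and $b>t_u$. Every $A$ gives a bypass $\delta$ for $T$. Attaching it leaves a layer $Z'(\delta)$, and every good fiber of type $v$ lies in one of these layers. Let $[a',y']$ be the class of the new boundary.

By (C2), if $a$ and $t_u$ have a common factor then both entries decrease. Otherwise $y'a-t_ua'=1$ with $0<a'<a$. In either case $a'<a$ and $y'\le t_u$, with $y'=t_u$ only if $t_u=1$.

If $a'<t$ or $y'<t_u$, then a ruling of the new boundary is good, and it is in standard position with every good fiber of type $v$ in $Z'(\delta)$. Otherwise $t_u=1$, so $w$ is unchanged and induction applies. Thus the good fibers of type $v$ in each $Z'(\delta)$ are equivalent.

It remains to show that $Z'(\delta)$ and $Z'(\delta')$ share such a fiber when $\delta$ and $\delta'$ lie on disjoint annuli. Their attaching arcs lie on two parallel rulings of $T$. The dividing set cuts a strip between these rulings into $2a\ge6$ rectangles, and each attaching arc runs along just two of them. So one rectangle is free of both arcs. There is a curve of class $\sigma_u$ that meets the dividing set in $2t_u$ points and crosses the strip through this rectangle. It is unaffected by attaching $\delta$ and $\delta'$. Hence the torus obtained by attaching both has $y\le t_u<b$, and Lemma~\ref{exist} gives the required fiber.
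\end{proof}

\begin{proof}[Proof of Lemma~\ref{Zlem}]
Suppose $Z$ contains no good fiber. The rulings of its boundary show that $b\ge t_u$ and $a\ge t_v$. Lemma~\ref{exist} gives $b=t_u$ if $t_v\ge2$. By symmetry $a=t_v$ if $t_u\ge2$. So $w(Z)=0$.

For the second statement, suppose first that $b<t_u$. A $\sigma_u$--ruling of $T_v$ is good, and it is in standard position with every good fiber of type $u$. A good fiber $G$ of type $v$ lies on a torus with $x<t_v$. By \eqref{mono} this torus has $y\le xb/t_v<t_u$. A copy of it, pushed toward the $u$--side, carries a good fiber of type $u$ in standard position with $G$. So all good fibers are equivalent. The case $a<t_v$ is symmetric.

Now let $b\ge t_u$ and $a\ge t_v$. Suppose that
\begin{equation}\label{case}
t_v\ge2,\quad\text{and either }\ b>t_u\ \text{ or }\ a=t_v.
\end{equation}
A good fiber of type $u$ lies on a torus with $y<t_u\le b$. By Lemma~\ref{exist} it is in standard position with a good fiber of type $v$. Lemma~\ref{vfibers} now finishes the proof. The same argument works if \eqref{case} holds with $u$ and $v$ interchanged.

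Suppose that neither version of \eqref{case} holds. If $t_u=t_v=1$ there are no good fibers, so we may assume $t_v\ge2$. Then $b=t_u$ and $a>t_v$, which forces $t_u=1$. By \eqref{mono} every torus in $Z$ has $y/x\le1/t_v$, and so $x\ge t_v$. Again there are no good fibers.
\end{proof}

\section{Singularities and Seifert fibered spaces}\label{appl}

The hypothesis of Theorem~\ref{main} often follows from a filling.

\begin{prop}\label{fill}
If the plumbing $X$ carries a symplectic form that weakly fills $(Y,\xi)$, then $\xi$ is negatively twisted.
\end{prop}

\begin{proof}
A positive torus knot is a fiber in an iterated blow-up $X'$ of $X$, and $X'$ is again a weak filling. A Legendrian representative $L$ bounds a disk in $X'$ inducing the given framing, namely the fiber disk together with the trace of an isotopy.

By Mrowka and Rollin \cite[Theorem A]{MR} and Kronheimer and Mrowka \cite[Theorem 1.1]{KM}, any connected oriented surface $\Sigma$ bounded by $L$ in a weak filling satisfies
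$$\chi(\Sigma)+\mathrm{tb}(L,\Sigma)+|r(L,\Sigma)|\le0.$$
For our disk this gives $\tw(L)\le-1$.
\end{proof}

\begin{proof}[Proof of the Corollary]
(1) A good resolution, with smooth exceptional curves meeting transversally, is a plumbing. A K\"ahler form on it weakly fills the canonical contact structure. After further blow-ups, the branches of a given curve become fiber disks over distinct vertices, so its link is algebraic. Now apply Proposition~\ref{fill} and Theorem~\ref{main}.

(2) The manifold bounds a star shaped plumbing with one arm for each singular fiber, and with $e_j\le-2$ on the arms. Each singular fiber is isotopic to the fiber over the end of its arm. Regular fibers are obtained by blowing up the central vertex. So links of fibers are algebraic.

Let $\sigma_0$ be the regular fiber and $\sigma_1,\dots,\sigma_k$ the fibers along an arm. The arm is a solid torus. Denoting its meridian by $\sigma_{k+1}$, we have $\sigma_{j-1}+e_j\sigma_j+\sigma_{j+1}=0$ for $1\le j\le k$. Since $e_j\le-2$, these vectors turn monotonically through an angle less than $\pi$. Thus, moving outward from the meridian as in (C3), one meets the slopes $\sigma_0,\sigma_1,\dots,\sigma_k$ in that order. If a positive torus knot on the arm had $\tw\geq0$, we would obtain a convex torus of its slope. This would give a convex torus of slope $\sigma_0$, and so a regular fiber with $\tw=0$. Hence $\xi$ is negatively twisted.

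(3) Every tight structure on a lens space is Stein filled by the standard linear plumbing \cite{Gi2,H1}.
\end{proof}

A link lying in a ball in any tight manifold can be moved into a fixed Darboux ball, by the uniqueness of tight structures on the ball \cite{El1}. So the case of $\mathbb C^2$ in (1) contains the theorem of \cite{Et} in its original generality.

The proof also locates the maximal link.

\begin{prop}
Let $-t_v$ be the maximal twisting number of $\sigma_v$ in a negatively twisted structure, and define $d_v$ by the last expression in \eqref{defect}. Then
\begin{equation}\label{lcp}
t_v\ge1,\qquad d_v\ge0,\qquad (t_v-1)d_v=0\qquad\text{for all }v.
\end{equation}
If $X$ is negative definite, these conditions determine the $t_v$. If $X$ is a good resolution, $\pi$ is its map to the minimal resolution, and $K_X=\pi^*K_{\min}+\sum a_vE_v$, then $t_v=1+a_v$.
\end{prop}

\begin{proof}
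By Theorem~\ref{main}, the link $\Lambda$ that does not destabilize realizes all the maxima at once. By Lemma~\ref{parallel} it has no good fibers. So every frame is horizontal, and \eqref{lcp} follows from \eqref{defect} and Lemmas~\ref{Wlem} and \ref{Zlem}.

By adjunction, $d_v=\bigl(K_X-\sum(t_w-1)E_w\bigr)\cdot E_v$. If $t$ and $t'$ both satisfy \eqref{lcp}, then $D=\sum(t_v-t'_v)E_v$ has
$$D^2=\sum_v\bigl((t_v-1)d'_v+(t'_v-1)d_v\bigr)\ge0.$$
So $D=0$ in the negative definite case.

For a resolution, take $t_v=1+a_v$. Then $d_v=\pi^*K_{\min}\cdot E_v$. This is nonnegative, and it vanishes when $E_v$ is contracted, that is, when $a_v>0$.
\end{proof}

For the curve $x^p=y^q$ in $\mathbb C^2$ we have $1+a_v=p+q$, and the fiber framing is $pq$. We recover the familiar maximum $pq-p-q$.

\section{Concluding remarks and questions}

Theorem~\ref{main} says nothing when a positive torus knot has a representative with twisting number zero, and in that case its conclusion can fail. The $(2,3)$--cable of the trefoil is a fiber in a plumbing description of $S^3$, and it is not transversally simple \cite{EH2}. Even the fibers of $T^3$ can fail to be simple. Ghiggini \cite{Gh1} found Legendrian linear curves with twisting number zero and equal invariants that remain distinct after any number of stabilizations of one sign.

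We assumed negative twisting for all positive torus knots, and not only for the fibers $\sigma_v$. The extra assumption is what fixes the direction of the inequality \eqref{mono}. For the star shaped plumbings of Section~\ref{appl} it is automatic.

\begin{quest}
Suppose only that each fiber $\sigma_v$ has negative maximal twisting number. Is each $\sigma_v$ transversally simple?
\end{quest}

Lemma~\ref{parity} uses that $\chi(E_v)$ is even, and we have not treated nonorientable bases.

\begin{quest}
Does part (2) of the Corollary hold for Seifert fibered spaces over nonorientable surfaces?
\end{quest}

\end{document}
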